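\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Sph{\mathbb{S}}
\newcommand\Cscr{\mathscr{C}}
\newcommand\Iscr{\mathscr{I}}
\newcommand\Lscr{\mathscr{L}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\Pcal{\mathcal{P}}
\newcommand\Qcal{\mathcal{Q}}

\begin{document}

\begin{center}
{\bf\LARGE A linear proof of the Oka principle\\[2mm]
for holomorphic Legendrian curves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{5mm}

\begin{quote}
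{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
Let $M$ be a connected open Riemann surface. Forstneri\v c and L\'arusson proved that the holomorphic immersions $M\to\C^{2n}$ which lift to Legendrian curves in $\C^{2n+1}$ form a subspace whose inclusion in the space of all holomorphic immersions is a weak homotopy equivalence, and a homotopy equivalence when $M$ has finite topological type. We give a short proof that uses only partitions of unity and classical linear function theory on $M$. It shows that the larger space is the product of the smaller one with $H^1(M;\C)$. Thus the smaller space is a strong deformation retract of the larger one for every $M$.

\smallskip
\noindent{\bf Keywords}\hspace*{0.1cm} Riemann surface, Legendrian curve, Oka principle, period map, shear

\smallskip
\noindent{\bf MSC (2020)}\hspace*{0.1cm} 53D10, 30F30, 32E30, 32Q56

\smallskip
\noindent{\bf }\hspace*{0.1cm} }
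\end{quote}

\section{Introduction}\label{sec:intro}

Many classes of holomorphic curves are defined by two requirements: a derivative must have no zeros, and certain periods must vanish. Oka principles for such classes are usually proved by enlarging the domain step by step, restoring one requirement and then the other. In this paper, we show that for Legendrian curves in $\C^{2n+1}$ the two requirements can be separated. The first is secured by a formula, and the second then becomes a linear equation.

Throughout, $M$ is a connected open Riemann surface, $n\ge1$, and mapping spaces carry the compact-open topology. We write $\Iscr(M,\C^m)$ for the space of holomorphic immersions $M\to\C^m$. The {\em period map} is
\[
\Pcal\colon\Iscr(M,\C^{2n})\longrightarrow H^1(M;\C),\qquad
\Pcal(x,y)=[x\,dy]=\Bigl[\,\sum_{j=1}^n x_j\,dy_j\Bigr],
\]
and $\Iscr_*(M,\C^{2n})=\Pcal^{-1}(0)$ is the space of {\em exact} immersions. These are the projections to $\C^{2n}$ of the holomorphic {\em Legendrian} immersions $(x,y,z)\colon M\to\C^{2n+1}$, that is, those with $dz+x\,dy=0$. The space of the latter is denoted $\Lscr(M,\C^{2n+1})$.

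We shall prove the following theorem.

\begin{theorem}\label{th:main}
For every connected open Riemann surface $M$ and every $n\ge1$, there is a homeomorphism
\[
\Phi\colon\Iscr_*(M,\C^{2n})\times H^1(M;\C)\longrightarrow\Iscr(M,\C^{2n})
\]
with $\Phi(\sigma,0)=\sigma$ and $\Pcal(\Phi(\sigma,a))=a$. In particular, $\Iscr_*(M,\C^{2n})$ is a strong deformation retract of $\Iscr(M,\C^{2n})$, and its inclusion is a homotopy equivalence.
\end{theorem}

This contains the main theorem of Forstneri\v c and L\'arusson \cite[Theorem 1.1]{FL}, by which the inclusion is a weak homotopy equivalence in general and a homotopy equivalence for $M$ of finite topological type. We also recover their description of the space of Legendrian immersions \cite[Corollary 1.2]{FL}. Let $\theta$ be a holomorphic $1$-form on $M$ without zeros, and set $\C^m_*=\C^m\setminus\{0\}$. The letters $\Oscr$ and $\Cscr$ indicate holomorphic and continuous maps.

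\begin{corollary}\label{cor:Legendrian}
The map
\[
\Lscr(M,\C^{2n+1})\longrightarrow\Oscr(M,\C^{2n}_*),\qquad (x,y,z)\longmapsto(dx/\theta,dy/\theta),
\]
is a homotopy equivalence. Followed by radial projection, it gives a weak homotopy equivalence $\Lscr(M,\C^{2n+1})\to\Cscr(M,\Sph^{4n-1})$, which is a homotopy equivalence when $M$ has finite topological type.
\end{corollary}

The idea of the proof is visible for $n=1$. Let $(x,y)$ be an immersion with $y$ nonconstant, and put $y'=dy/\theta$. Then
\[
\bigl(x+(y')^2g,\ y\bigr)
\]
is an immersion for {\em every} $g\in\Oscr(M)$, however large, because the differential is unchanged at the zeros of $y'$. Its periods differ from those of $(x,y)$ by $[g\,(y')^3\theta]$, which is linear in $g$. In Sec.\ \ref{sec:linear} we prescribe this class, with $g$ depending continuously on the data. In Sec.\ \ref{sec:product} we distribute the correction among the $2n$ coordinates according to the derivative at a base point, which is kept fixed. This completes the proof of Theorem \ref{th:main}. Sec.\ \ref{sec:Oka} contains two supplements: the proof of Corollary \ref{cor:Legendrian}, and the version with approximation \cite[Theorem 4.1]{FL}.

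The proof in \cite{FL}, the only earlier one known to us, is an induction over the handles of $M$. It uses two kinds of period dominating sprays, convex integration, Mergelyan approximation, the parametric Oka principle for $\C^{2n}_*$, and arguments from \cite{FLnull}. The passage from weak to genuine homotopy equivalence then requires the theory of absolute neighborhood retracts. None of these tools enters our proof of Theorem \ref{th:main}.

Several of our ingredients have precedents. Alarc\'on, Forstneri\v c, and L\'opez \cite{AFL} control periods by varying one coordinate while fixing its conjugate, and they exchange the two by integration by parts. On arcs, this is combined with cutoffs in the parameter in \cite[Lemma 3.2]{FL}. Corrections whose differentials vanish at the critical points of $y$ occur in the work of Svetina \cite{Svetina}. Multipliers with prescribed periods, even without zeros, are provided for a single form by the theorem of Kusunoki and Sainouchi \cite{KS}, and for paths of forms by \cite{AFLGauss}. Alarc\'on and L\'arusson \cite{AL} deduced h-principles from the fact that a period map is a Serre fibration, which they proved by the methods of \cite{FLnull}. The iteration in Proposition \ref{prop:G} follows the proof of Michael's selection theorem \cite{Michael}. What we add is a way of turning linear corrections into homeomorphisms of the whole space of immersions that translate the periods.

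\begin{remark}
If $M$ has infinite topological type, the two spaces of immersions in Theorem \ref{th:main} are not absolute neighborhood retracts, so the method of \cite[Sec.\ 5]{FL} cannot apply. Indeed, their homotopy group $\pi_{4n-2}$ is the uncountable group $\Z^\N$ by \cite[Corollary 1.3]{FL}, whereas a separable metrizable absolute neighborhood retract has the homotopy type of a countable CW complex \cite[Theorem 1]{Milnor}.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Periods}
Write $H=H^1(M;\C)=\mathrm{Hom}(H_1(M;\Z),\C)$, with the topology of pointwise convergence. Since $H_1(M;\Z)$ is countable, $H$ is a metrizable topological vector space. The class $[\beta]\in H$ of a holomorphic $1$-form $\beta$ is given by integration over loops and depends continuously on $\beta$. For $U\subset M$ open, $a|_U\in H^1(U;\C)$ is the restriction of $a\in H$. Thus $[\beta]|_U=0$ means that $\beta$ has a primitive on $U$. The supremum norm on a compact set $K$ is written $\|\cdot\|_K$, and is zero if $K$ is empty.

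\subsection{Classical function theory}
An open set $U\subset M$, possibly empty, is {\em Runge} if $M\setminus U$ has no compact component. Filling in the holes of regular sublevel sets of a smooth exhaustion function gives an exhaustion
\begin{equation}\label{eq:exhaustion}
U_1\Subset U_2\Subset\cdots,\qquad \bigcup_j U_j=M,
\end{equation}
by smoothly bounded Runge sets. Each $H_1(U_j;\Z)$ is finitely generated.

We use the following textbook results \cite[\S\S 25, 26, 28]{Forster}.
\begin{itemize}
\item {\em Runge's theorem.} If $U$ is Runge, the restriction map $\Oscr(M)\to\Oscr(U)$ has dense image.
\item {\em Mittag-Leffler's theorem.} Given principal parts at the points of a closed discrete set $Z\subset M$, there is a meromorphic function on $M$ with these principal parts that is holomorphic off $Z$.
\item {\em Existence of forms.} Every class in $H$ contains a holomorphic $1$-form (Behnke and Stein), and $M$ carries a holomorphic $1$-form $\theta$ without zeros.
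\end{itemize}
We fix $\theta$ and write $f'=df/\theta$. We also fix a point $u_0\in M$ and a nonconstant function $w\in\Oscr(M)$ with $w(u_0)=0$.

\section{An application of the theorems of Runge and Mittag-Leffler}\label{sec:linear}

In this section, we solve the linear equation $[gh\theta]=a$ for $g\in\Oscr(M)$. The data $(h,a)$ range over the metrizable space
\[
X=\bigl(\Oscr(M)\setminus\{0\}\bigr)\times H.
\]
Note that $h$ may have zeros. We first treat a single equation.

\begin{lemma}\label{lem:single}
For every $(h,a)\in X$, there is $g\in\Oscr(M)$ with $[gh\theta]=a$. If $a|_U=0$ for a Runge set $U$, then $g$ can be chosen arbitrarily small on any given compact subset of $U$.
\end{lemma}

\begin{proof}
For the first statement, take $U=\varnothing$ in what follows. Choose a holomorphic $1$-form $\beta$ with $[\beta]=a$ and a primitive $f$ of $\beta$ on $U$. Near each zero $p$ of $h$, choose a primitive $f_p$ of $\beta$, with $f_p=f$ if $p\in U$. Mittag-Leffler's theorem gives a meromorphic function $\mu$ on $M$, holomorphic off the zeros of $h$, such that each $r_p=f_p/h^2-\mu$ is holomorphic at $p$. Define $g$ by
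\[
gh\theta=\beta-d(h^2\mu).
\]
Near $p$ we have $h^2\mu=f_p-h^2r_p$ and $g=2h'r_p+hr_p'$. Hence $h^2\mu$ and $g$ are holomorphic on $M$, and $[gh\theta]=a$.

On $U$, the function $r=f/h^2-\mu$ is holomorphic and $g=2h'r+hr'$. We may add any element of $\Oscr(M)$ to $\mu$. By Runge's theorem, we can thereby make $r$, and hence $g|_U$, arbitrarily close to $0$ in $\Oscr(U)$.
\end{proof}

\begin{proposition}\label{prop:G}
There is a continuous map $G\colon X\to\Oscr(M)$ such that
\[
[G(h,a)\,h\theta]=a\quad\text{and}\quad G(h,0)=0\qquad\text{for all }(h,a)\in X.
\]
\end{proposition}

\begin{proof}
Take the exhaustion \eqref{eq:exhaustion}. Set $U_0=K_0=K_1=\varnothing$ and $K_j=\overline U_{j-1}$ for $j\ge2$, so that $K_j\subset U_j$. Starting with $G_0=0$, we construct continuous maps $G_j\colon X\to\Oscr(M)$ such that for all $\xi=(h,a)\in X$,
\begin{equation}\label{eq:induction}
[G_j(\xi)h\theta]|_{U_j}=a|_{U_j},\qquad
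\|G_j(\xi)-G_{j-1}(\xi)\|_{K_{j-1}}<2^{-j}.
\end{equation}
The first condition holds for $j=0$. Suppose that $G_{j-1}$ has been found. Both conditions on $G_j(\xi)$ are convex, so by a partition of unity on $X$ it suffices to construct $G_j$ near a given point $\xi_0=(h_0,a_0)$.

The class $a_0-[G_{j-1}(\xi_0)h_0\theta]$ vanishes on $U_{j-1}$. Apply Lemma \ref{lem:single} to $h_0$ and this class, and add the solution to $G_{j-1}(\xi_0)$. We obtain $g_0\in\Oscr(M)$ with
\[
[g_0h_0\theta]=a_0,\qquad \|g_0-G_{j-1}(\xi_0)\|_{K_{j-1}}<2^{-j}.
\]
The vector space $E=\{a|_{U_j}:a\in H\}$ has finite dimension. By the first part of the lemma, there is a finite-dimensional subspace $V\subset\Oscr(M)$ such that
\[
L_h\colon V\to E,\qquad L_h(v)=[vh\theta]|_{U_j},
\]
is an isomorphism for $h=h_0$, and hence for all $h$ near $h_0$. For $\xi=(h,a)$ near $\xi_0$, set
\[
G_j(\xi)=g_0+L_h^{-1}\bigl((a-[g_0h\theta])|_{U_j}\bigr).
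\]
This map is continuous and satisfies the first condition in \eqref{eq:induction}. Since $G_j(\xi_0)=g_0$, it satisfies the second one near $\xi_0$. The induction is complete.

For each compact $K\subset M$, the sequence $G_j$ converges uniformly on $X\times K$. Its limit is therefore a continuous map $G_\infty\colon X\to\Oscr(M)$. Every loop lies in $U_j$ for all large $j$, so $[G_\infty(h,a)h\theta]=a$. Take $G(h,a)=G_\infty(h,a)-G_\infty(h,0)$.
\end{proof}

\section{A product decomposition of the space of immersions}\label{sec:product}

\begin{proof}[Proof of Theorem \ref{th:main}]
Abbreviate $\Iscr=\Iscr(M,\C^{2n})$. For nonconstant $f\in\Oscr(M)$ and $a\in H$, define
\begin{equation}\label{eq:S}
S(f,a)=(wf')^2\,G\bigl(w^2(f')^3,a\bigr)\in\Oscr(M).
\end{equation}
Then $S$ is continuous, $S(f,0)=0$, and $[S(f,a)\,df]=a$. Because of the square factor,
\begin{equation}\label{eq:flat}
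\text{$S(f,a)'$ vanishes at $u_0$ and at every zero of $f'$.}
\end{equation}

Write $\sigma=(x,y)=(\sigma_1,\dots,\sigma_{2n})$, and let $e_1,\dots,e_{2n}$ be the standard basis of $\C^{2n}$. Put $b_k=-e_{k+n}$ for $k\le n$ and $b_k=e_{k-n}$ for $k>n$. For $s\in\Oscr(M)$, replacing $\sigma$ by $\sigma+s\,b_k$ leaves $\sigma_k$ unchanged and adds $[s\,d\sigma_k]$ to $[x\,dy]$. This is immediate for $k>n$, and for $k\le n$ it is the identity $[-x_k\,ds]=[s\,dx_k]$.

Choose a partition of unity $\chi_1,\dots,\chi_{2n}$ on $\C^{2n}_*$ with $\operatorname{supp}\chi_k\subset\{v:v_k\ne0\}$. For $a\in H$ and $\sigma\in\Iscr$, define the {\em shear}
\begin{equation}\label{eq:T}
T_k^a\sigma=\sigma+S\bigl(\sigma_k,\ \chi_k(\sigma'(u_0))\,a\bigr)\,b_k
\qquad\text{if }\sigma_k'(u_0)\ne0,
\end{equation}
and $T_k^a\sigma=\sigma$ otherwise. It has the following properties.

\smallskip
(a) {\em $T_k^a\sigma$ is continuous in $(a,\sigma)$.} This is clear on the open set where $\sigma_k'(u_0)\ne0$. On the open set where $\sigma'(u_0)\notin\operatorname{supp}\chi_k$, we have $T_k^a\sigma=\sigma$. These two sets cover $H\times\Iscr$.

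\smallskip
(b) {\em $T_k^a\sigma$ is an immersion, with the same $k$-th component and the same derivative at $u_0$ as $\sigma$.} By \eqref{eq:flat}, its derivative agrees with $\sigma'$ at $u_0$ and at the zeros of $\sigma_k'$. At every other point, the $k$-th component $\sigma_k'$ of its derivative is nonzero.

\smallskip
(c) {\em $T_k^a\colon\Iscr\to\Iscr$ is bijective, and $(T_k^a)^{-1}\sigma$ is continuous in $(a,\sigma)$.} The term added in \eqref{eq:T} depends only on $a$, $\sigma_k$, and $\sigma'(u_0)$, which are preserved. So the inverse is obtained by subtracting this term, and (a) and (b) hold for it as well.

\smallskip
(d) {\em $\Pcal(T_k^a\sigma)=\Pcal(\sigma)+\chi_k(\sigma'(u_0))\,a$.} This follows from the choice of $b_k$ and $S$.

\smallskip
Let $T^a=T_{2n}^a\circ\cdots\circ T_1^a$. None of the shears changes $\sigma'(u_0)$, and $\sum_k\chi_k=1$. Hence
\begin{equation}\label{eq:translation}
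\Pcal(T^a\sigma)=\Pcal(\sigma)+a,\qquad T^0=\mathrm{id}.
\end{equation}
Thus $\Phi(\sigma,a)=T^a\sigma$ is the required homeomorphism. Its inverse is
\[
\sigma\longmapsto\bigl((T^{\Pcal(\sigma)})^{-1}\sigma,\ \Pcal(\sigma)\bigr).
\]
Finally, $(\sigma,t)\mapsto T^{-t\Pcal(\sigma)}\sigma$, $t\in[0,1]$, is a strong deformation retraction of $\Iscr$ onto $\Iscr_*(M,\C^{2n})$.
\end{proof}

\section{The Oka principle for Legendrian immersions}\label{sec:Oka}

\subsection{The homotopy type}
Shears also give the next result. The weak homotopy equivalence, and the case of finite topological type, are due to Forstneri\v c and L\'arusson \cite[Theorem 1.4]{FLnull}.

\begin{proposition}\label{prop:derivative}
For $m\ge2$, the map $\Iscr(M,\C^m)\to\Oscr(M,\C^m_*)$, $\sigma\mapsto\sigma'$, is a homotopy equivalence.
\end{proposition}

\begin{proof}
For $F\in\Oscr(M,\C^m_*)$, set $\Qcal(F)=[F\theta]\in H^m=H\otimes\C^m$. By integration, $\sigma\mapsto(\sigma',\sigma(u_0))$ is a homeomorphism from $\Iscr(M,\C^m)$ onto $\Qcal^{-1}(0)\times\C^m$. It therefore suffices to show that $\Qcal^{-1}(0)$ is a strong deformation retract of $\Oscr(M,\C^m_*)$.

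Each nonzero vector has all its coordinates nonzero in some basis. By compactness of the unit sphere, there are finitely many bases $(e_{i,k})_{k\in\Z/m}$ of $\C^m$, with dual bases $(\lambda_{i,k})_k$, such that the open cones
\[
W_i=\{v:\lambda_{i,k}(v)\ne0\text{ for all }k\}
\]
cover $\C^m_*$. Take a partition of unity $(\psi_i)$ on $\C^m_*$ with $\operatorname{supp}\psi_i\subset W_i$. For $a\in H^m$ and $F(u_0)\in W_i$, put $h=w\,\lambda_{i,k+1}(F)\not\equiv0$ and
\[
R_{i,k}^aF=F+h\,G\bigl(h,\ \psi_i(F(u_0))\,\lambda_{i,k}(a)\bigr)\,e_{i,k}.
\]
Otherwise, put $R_{i,k}^aF=F$. As in (a) above, this is continuous in $(a,F)$.

Since $m\ge2$, the coordinate $\lambda_{i,k+1}(F)$ is unchanged. The added term vanishes at the zeros of this coordinate and at $u_0$. So $R_{i,k}^aF$ omits $0$ and agrees with $F$ at $u_0$. Moreover,
\[
\Qcal(R_{i,k}^aF)=\Qcal(F)+\psi_i(F(u_0))\,\lambda_{i,k}(a)\otimes e_{i,k}.
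\]
The composition $R^a$ of all the $R_{i,k}^a$, in a fixed order, thus satisfies $\Qcal(R^aF)=\Qcal(F)+a$ and $R^0=\mathrm{id}$. The desired deformation is $(F,t)\mapsto R^{-t\Qcal(F)}F$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Legendrian}]
A holomorphic map $(x,y,z)$ with $dz=-x\,dy$ is an immersion if and only if $(x,y)$ is one. Hence $(x,y,z)\mapsto((x,y),z(u_0))$ is a homeomorphism from $\Lscr(M,\C^{2n+1})$ onto $\Iscr_*(M,\C^{2n})\times\C$. The first claim now follows from Theorem \ref{th:main} and Proposition \ref{prop:derivative}.

The passage to continuous maps is as in \cite{FL}. Since $\C^{2n}_*$ is complex homogeneous, the inclusion $\Oscr(M,\C^{2n}_*)\hookrightarrow\Cscr(M,\C^{2n}_*)$ is a weak homotopy equivalence by the Oka--Grauert principle \cite[Theorem 5.3.2]{Fbook}. By \cite{Larusson}, it is a homotopy equivalence for $M$ of finite topological type. Finally, $\C^{2n}_*$ deformation retracts radially onto $\Sph^{4n-1}$.
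\end{proof}

\subsection{Approximation}
The deformation in Sec.\ \ref{sec:product} can be made small on a set where the periods already vanish. This recovers \cite[Theorem 4.1]{FL}.

\begin{proposition}
Let $(\sigma_p)_{p\in P}$ be a continuous family in $\Iscr(M,\C^{2n})$, with $P$ compact. Suppose that every $\sigma_p$ is exact on a fixed neighborhood $U$ of a compact $\Oscr(M)$-convex set $D$. Then there is a homotopy $\sigma_p^t\in\Iscr(M,\C^{2n})$, $(p,t)\in P\times[0,1]$, such that
\begin{itemize}
\item[\rm(1)] $\sigma_p^t=\sigma_p$ if $t=0$ or if $\sigma_p$ is exact on $M$;
\item[\rm(2)] $\Pcal(\sigma_p^t)=(1-t)\Pcal(\sigma_p)$;
\item[\rm(3)] $\sigma_p^t$ is as close to $\sigma_p$ as desired in the $\Cscr^1$ norm on $D$, uniformly in $(p,t)$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $D$ has a basis of Runge neighborhoods, we may assume that $U$ is Runge. The classes $\Pcal(\sigma_p)$ lie in the subspace $H_U=\{a\in H:a|_U=0\}$. Let $X_U=(\Oscr(M)\setminus\{0\})\times H_U$.

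Given a compact set $K\subset U$ and $\delta>0$, choose \eqref{eq:exhaustion} with $K\subset U_1$. Run the proof of Proposition \ref{prop:G} on $X_U$, with $U_0=U$, $K_0=K_1=K$, and the bounds $2^{-j}\delta$ in place of $2^{-j}$. This is legitimate because $G_0=0$ still satisfies the first condition in \eqref{eq:induction}, and the proof needs only that $U_0$ is a Runge set containing $K_0$. The resulting map satisfies $\|G\|_K\le2\delta$ on $X_U$. Letting $K$ exhaust $U$ and $\delta\to0$, we obtain solutions $G^{(\nu)}$ that tend to $0$ in $\Oscr(U)$, uniformly on $X_U$.

Define the shears for $a\in H_U$ using $G^{(\nu)}$, and set $\sigma_p^t=T^{-t\Pcal(\sigma_p)}\sigma_p$. Conditions (1) and (2) follow from \eqref{eq:translation}. Suppose that the input of one of the $2n$ shears tends to $\sigma_p$ in $\Oscr(U)^{2n}$ as $\nu\to\infty$, uniformly in $(p,t)$, as is trivially true for the first. On each compact subset of $U$, the factor $(wf')^2$ in \eqref{eq:S} is then uniformly bounded for large $\nu$. So the added term tends to $0$, and the output converges in the same way. After $2n$ steps, the Cauchy estimates give (3) for large $\nu$.
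\end{proof}

\end{document}
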